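# Sharp Threshold for Exact Clustering of High-Dimensional Gaussian Mixtures under Adversarial Edits

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when every uncorrupted point of a symmetric two-component Gaussian mixture can be labeled correctly after an adversary has inspected the sample and inserted or deleted $M$ of its $n$ points. The threshold is identified with its exact constant, in every dimension $p$ and for every $M\le n/5$. It is the value of a one-dimensional bias–variance problem of Huber–Hampel type, and it reduces to Ndaoud's threshold when $M=0$. In high dimensions, order $\sqrt{n\log n}$ edits already move it. A constant fraction of edits forces the squared separation to grow like $\sqrt p$, however large $n$ is. A polynomial-time method, Clipped Gram Voting, attains the threshold. The matching lower bound holds for all estimators and for every split of the edits into insertions and deletions. We also obtain the sharp threshold for $\mathbb Z_2$ synchronization with corrupted nodes.

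## 1 Introduction

The two-component Gaussian mixture is the basic model for asking when clusters can be recovered. Consider $n$ independent points
$$X_i=z_i\theta+g_i\in\mathbb R^p,\qquad g_i\sim N(0,I_p),$$
where the center $\theta$ and the labels $z\in\{\pm1\}^n$ are unknown. Write $L=\log n$. Ndaoud (2022) proved that exact recovery of $z$, up to sign, has a sharp threshold at
$$\|\theta\|^2=\Delta_0^2:=L\Big(1+\sqrt{1+2p/(nL)}\Big).$$

We study this problem when the sample has been edited. An adversary sees $\theta$, $z$ and the points. It deletes at most $m_-$ points, inserts at most $m_+$ arbitrary points, and presents the result as a list $Y_1,Y_2,\dots$ in any order. Put $M=m_++m_-$. The case $m_-=0$ is the adversarial outlier model, and $m_+=m_-$ is strong contamination. An estimator assigns a sign to each entry of the list. It *succeeds* if, up to one global sign, it gives every surviving original point its true label.

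Jana, Yang and Kulkarni (2023) obtained the optimal mislabeling rate under adversarial outliers when $\|\theta\|^2\gg p$. They asked whether center estimators with dimension-free error also yield exponentially small mislabeling. The distance between their condition and $\Delta_0^2$ raises two questions:

- *How much separation is needed to label all uncorrupted points, and must it grow with the dimension?*
- *Can an efficient algorithm work at that separation?*

We answer both with exact constants. We (i) give an efficient method, *Clipped Gram Voting* (CGV); (ii) prove that it succeeds above an explicit threshold $\Delta_*$; and (iii) prove that no estimator succeeds with high probability below $\Delta_*$.

### 1.1 Clipped Gram Voting

The information about $z_i$ lies in the projections of the other points on the direction of $X_i$. After signing by the labels, these are independent unit-variance Gaussians with mean about $\|\theta\|^2/\sqrt p$. Summing them is efficient but fragile. Counting their signs is robust but inefficient. CGV clips them at a level $c$ that balances the two.

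Let $\xi\sim N(0,1)$ and $\psi_c(t)=\max\{-c,\min\{t,c\}\}$. Define
$$a_c=\mathbb P(|\xi|\le c),\qquad v_c=\mathbb E\psi_c(\xi)^2,\qquad B_c=\sqrt{\tfrac2\pi}\,\frac{c}{a_c},\qquad V_c=\frac{v_c}{a_c^2}.$$
The bias factor $B_c$ increases from $1$ to $\infty$. The variance factor satisfies $V_c\ge1$, with limits $\pi/2$ at $c=0$ and $1$ at $c=\infty$.

### 1.2 Theoretical Guarantees

Let $b=\Phi^{-1}\big(\frac12+\frac M{2n}\big)$, and let $x_c$ be the positive solution of
$$x=B_c\,b\sqrt p+\sqrt{2L\,\big(x+V_c\,p/n\big)}.\tag{1}$$
The threshold is
$$\Delta_*^2=\inf_{c>0}x_c\;\asymp\;L+\sqrt{pL/n}+M\sqrt p/n.$$

**Theorem** (Informal upper bound; see Theorem 3.1). *For every $p$ and every $M\le n/5$, CGV succeeds with probability $1-o(1)$ once $\|\theta\|^2\ge(1+\gamma)\Delta_*^2$, for any fixed $\gamma>0$.*

### 1.3 Fundamental Limits and Minimax Lower Bounds

When $\|\theta\|^2\le(1-\gamma)\Delta_*^2$, every estimator fails with probability at least $\frac12-o(1)$ (Theorem 4.1). A two-point test for one fixed label does not prove this, because a fixed label may be vulnerable only with polynomially small probability. The adversary must choose its target after seeing the data, and the estimator must be unable to exploit that choice. We arrange both through a measure-preserving pairing of configurations.

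**Notations.** Limits are as $n\to\infty$, and $p,M,\theta,z$ may depend on $n$. Norms are Euclidean or operator norms. We write $\varphi_\delta$ for the $N(\delta,1)$ density, $G(\delta)=2\Phi(\delta)-1$ and $\chi_c=\psi_c/c$. Thus $G(b)=M/n$. The signed points are $\tilde X_i=z_iX_i$, which are i.i.d. $N(\theta,I_p)$. We set $\operatorname{sign}(0)=1$. Implicit constants may depend on $\gamma$.

**Organization.** Section 2 presents the matrix estimates and the algorithm. Sections 3 and 4 state the upper and lower bounds, and Section 5 concludes. The proofs are in the appendices.

## 2 Row-wise Theory for the Clipped Gram Matrix and CGV

### 2.1 Analysis of the Clipped Gram Matrix

For the unedited sample, define
$$K_{ij}=\chi_c\big(\langle X_i,X_j\rangle/\sqrt p\big)\quad(i\ne j),\qquad K_{ii}=0.$$
Call $c$ *admissible* if $L^{-1/8}\le c\le L^{1/8}$, with $c=L^{-1/8}$ whenever $M>n^{2/3}$.

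**Theorem 2.1** (Spectral and row-wise bounds). *Fix $\gamma\in(0,1]$. Let $M\le n/5$, let $c$ be admissible, and suppose $\|\theta\|^2\ge(1+\gamma)x_c$. There are $\eta=\eta(\gamma)>0$ and a deterministic $\alpha\in[1/n,1]$ such that, with probability $1-o(1)$,*
$$\|K-\alpha zz^\top\|\le L^{-1/10}\alpha n,\qquad \min_i z_i(Kz)_i\ge M+\eta\alpha n.\tag{2}$$

One edit changes a row sum by at most $1$. The second inequality therefore protects every label once the other labels are known. The first lets us find those labels.

### 2.2 Clipped Gram Voting

**Algorithm 1** (CGV). The input is the list $Y$ and the numbers $n,p,M$.

1. Choose an admissible $c$ minimizing $x_c$ up to a factor $1+o(1)$. Set $A_{ij}=\chi_c(\langle Y_i,Y_j\rangle/\sqrt p)$ for $i\neq j$, and $A_{ii}=0$.
2. Initialize $\hat z$ as follows.
   - **(a) If $M\le n/(\log L)^{1/3}$.** Start with the set $T$ of all indices. Repeat $9M+\lceil\sqrt n\rceil$ times: take a unit eigenvector $v$ of the principal submatrix $A_T$ whose eigenvalue has largest modulus, and delete one index $j$, chosen with probability $v_j^2$. Then maximize $\langle A_T,Z\rangle$ over $Z\succeq0$ with unit diagonal, to additive accuracy $1$. Let $\hat z$ be the sign of a top eigenvector of $Z$ on $T$, and $+1$ elsewhere.
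   - **(b) Otherwise.** Let $s_1\ge s_2\ge\cdots$ be the singular values of $A$. Choose $1\le k\le\lceil L^{1/10}\rceil$ minimizing $(k+1)s_{k+1}^2$. Let $S$ be the entrywise sign of the best rank-$k$ approximation of $A$. Let $y$ be the row of $S$ maximizing $y^\top Sy$, and set $\hat z=\operatorname{sign}(Sy)$.
3. Repeat $\hat z\leftarrow\operatorname{sign}(A\hat z)$ for $\lceil L\rceil$ rounds.

### 2.3 Related Work

Without corruption, the diagonal-deleted Gram matrix and the vote in Step 3 are due to Ndaoud (2022); see also Abbe, Fan and Wang (2022). X. Chen and Yang (2021) and J. Chen and Yang (2026) obtained sharp results for more components.

The closest robust results are those of Srivastava, Sarkar and Hanasusanto (2023) and Jana, Yang and Kulkarni (2023). Neither locates the exact recovery threshold. For networks, Cai and Li (2015) gave sufficient conditions for recovering all inliers. Liu and Moitra (2022) and Hopkins et al. (2026) control the fraction of errors under corruption. That adaptivity can be costly in high dimensions is known for mean testing (Canonne et al., 2023) and targeted poisoning (Hanneke et al., 2022).

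Several tools below are borrowed:

- Clipped tests and least favorable pairs come from Huber (1965), Hampel (1974) and Rieder (1978).
- The random deletion in Step 2(a) is the filter of Acharya et al. (2022).
- The analysis of the semidefinite program follows Guédon and Vershynin (2016).
- Step 2(b) is a spectral regularity argument in the tradition of Frieze and Kannan (1999).
- Treating nonlinear rows as Lipschitz functions of a Gaussian vector follows Louart, Liao and Couillet (2018).
- The equivalence of insertions and deletions goes back to Levenshtein (1966).

## 3 Theoretical Guarantees for CGV

### 3.1 Guarantee for Gaussian Mixtures

**Theorem 3.1.** *Fix $\gamma\in(0,1)$. Let $p\ge1$, $M\le n/5$ and $\|\theta\|^2\ge(1+\gamma)\Delta_*^2$. Algorithm 1 runs in polynomial time and succeeds with probability $1-o(1)$, uniformly over $\theta$, $z$ and the adversary.*

### 3.2 Initialization and Refinement

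The algorithm uses no property of the model beyond (2).

**Proposition 3.2.** *Fix $\eta>0$ and let $M\le n/5$. Let $K$ and $A$ be symmetric, with zero diagonal and entries in $[-1,1]$. Suppose that $K$ satisfies (2) for some $\alpha\ge1/n$, and that $A$ arises from $K$ by deleting at most $m_-$ indices and adding at most $m_+$ new ones. For large $n$, with probability at least $1-e^{-\sqrt n/36}$, Steps 2 and 3 recover $z$ on all retained indices, up to a global sign.*

### 3.3 Implications of the Upper Bound

*Edits that cost nothing.* Equation (1) gives $\Delta_*^2\ge\Delta_0^2+b\sqrt p$. If $b\sqrt p=o(\Delta_0^2)$, letting $c\to\infty$ slowly gives $\Delta_*\sim\Delta_0$. Hence the clean threshold is preserved exactly when $M=o(\sqrt{nL}+nL/\sqrt p)$.

*Dependence on the dimension.* With a fixed fraction of outliers, CGV labels all inliers at squared separation of order $L+\sqrt p$. The guarantee of Jana, Yang and Kulkarni (2023) requires $\|\theta\|^2\gg p$.

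*No computational gap.* The threshold of CGV is also the information-theoretic one, as the next section shows.

## 4 Minimax Lower Bounds and Fundamental Limits

The table evaluates (1) in three regimes.

| Regime | Best clipping | $\Delta_*^2$ up to a factor $1+o(1)$ |
|---|---|---|
| $M\ll\sqrt{nL}$ | $c\to\infty$ | $\Delta_0^2$ |
| $M\sim\mu\sqrt{nL}$, $p\gg nL$ | $c$ of constant order | $\sqrt{pL/n}\;\inf_c(\mu c+\sqrt{2v_c})/a_c$ |
| $M\gg\sqrt{nL}$ | $c\to0$ | $\big(\sqrt{L/2}+\sqrt{L/2+b\sqrt p}\big)^2$ |

### 4.1 Minimax Lower Bound for Gaussian Mixtures

**Theorem 4.1.** *Fix $\gamma\in(0,1)$. Let $p\ge1$, $M=m_++m_-\le n/5$ and $0<\Delta^2\le(1-\gamma)\Delta_*^2$. Draw $\theta$ uniformly from the sphere of radius $\Delta$, and draw $z$ uniformly and independently. There is an adversary against which every estimator, possibly randomized, fails with probability at least $\frac12-o(1)$.*

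The theorem applies to adversaries that only insert, and to those that only delete.

It also rules out a dimension-free answer to the question of Jana, Yang and Kulkarni. Take a fixed fraction of inserted outliers, $p\gg L^2$ and $\|\theta\|^2=b\sqrt p/2$. The outlier-free rate $\exp(-(1+o(1))\|\theta\|^2/2)$ is then far below $1/n$. Yet any method mislabels an inlier with probability at least $\frac12-o(1)$, even when $n\gg p$.

### 4.2 Consequence for Synchronization

In $\mathbb Z_2$ synchronization one observes $\vartheta z_iz_j+\xi_{ij}$ for $i<j$, with independent standard Gaussian noise. Suppose an adaptive adversary rewrites the rows and columns of $m\le n/10$ nodes, as in Liu and Moitra (2022). Put $M=2m$ and
$$\vartheta_*=\inf_{c>0}\Big\{B_cb+\sqrt{2V_cL/n}\Big\}.$$

**Corollary 4.2.** *If $\vartheta\ge(1+\gamma)\vartheta_*$, a polynomial-time algorithm recovers all uncorrupted labels, up to sign, with probability $1-o(1)$. If $0<\vartheta\le(1-\gamma)\vartheta_*$, every estimator fails with probability at least $\frac12-o(1)$ in the worst case.*

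## 5 Conclusion and Discussion

For the symmetric two-component mixture, the price of adaptive corruption in exact recovery is the bias term in (1), and clipped voting pays no more than that price.

Three questions remain. Our results do not cover more components or centers in general position, where robust estimation of the midpoints is a further difficulty. The constant $1/5$ is not optimized. Finally, we do not determine the limiting failure probability below the threshold beyond the bound $\frac12$.

## Appendix A. Proof of the Lower Bound

Write $x=\Delta^2$. The right side of (1), divided by $x$, is decreasing in $x$. Since $x/(1-\gamma)\le x_c$, we obtain
$$x\le(1-\gamma)B_cb\sqrt p+\sqrt{2(1-\gamma)L(x+V_cp/n)}\qquad\text{for all }c>0.\tag{3}$$
It suffices to argue along subsequences on which one of the cases below holds throughout.

Suppose first that $x\le2(1-\gamma/4)L$. Let the adversary do nothing, and reveal $\theta$. The labels are then independent a posteriori, so the success probability is at most $2(1-\Phi(-\Delta))^n\to0$.

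From now on $x>2(1-\gamma/4)L$. Letting $c\to0$ in (3) gives
$$x\le(1-\gamma)b\sqrt p+\sqrt{2(1-\gamma)Lx}+\sqrt{\pi Lp/n}.\tag{4}$$
The middle term is at most $(1-3\gamma/8)x$. Therefore
$$L\le x\lesssim\sqrt p\,\big(b+\sqrt{L/n}\big),\tag{5}$$
and in particular $p\to\infty$.

### A.1 Step 1: Least Favorable Densities

For densities $q_\delta$ on $\mathbb R$, define the overlap
$$\Gamma_k(\delta)=\int_{\mathbb R^k}\min\Big\{\prod_jq_\delta(y_j),\ \prod_jq_\delta(-y_j)\Big\}\,dy.$$

**Lemma A.1.** *There are $\delta_0>0$, $I\ge0$ and densities $q_\delta$, $0<\delta\le\delta_0$, with the following properties, uniformly in $\delta$. Here $w=\min\{x,\delta_0\sqrt p\}$.*

1. *Either $q_\delta=\varphi_\delta$, or $M\ge L^3$ and $2n\,\mathrm{TV}(q_\delta,\varphi_\delta)\le(1-\gamma/4)M$.*
2. *$\Gamma_k(\delta)\ge e^{-I-o(L)}$ for $k\le n$, and $\Gamma_k(\delta)=1-o(1)$ for $k\le n/L^2$.*
3. *$w\ge1$ and $(x-w)^2/(2x)+I\le(1-\gamma/2)L$.*
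4. *Either $\Gamma_k\equiv1$, or $p\ge n$ and $\delta_0^2=O(L/n)$.*

*Proof.* **Case 1: $M/\sqrt{nL}\to\infty$.** Take $\delta_0=(1-\gamma/2)b$, $I=0$ and $q_\delta=(\varphi_\delta+\varphi_{-\delta})/2$. This density is even, so $\Gamma_k\equiv1$. Since $b\le1$,
$$2n\,\mathrm{TV}(q_\delta,\varphi_\delta)=nG(\delta)\le nG(\delta_0)\le(1-\gamma/4)M.$$
The last term of (4) is $o(b\sqrt p)$, so $x-w\le\sqrt{2(1-\gamma)Lx}$. Finally, $w\ge1$ by (5).

**Case 2: $M=O(\sqrt{nL})$.** By (5), we have $p\gtrsim nL$, $x/\sqrt p=O(\sqrt{L/n})$ and $r:=nx/p=O(1)$.

Put $L'=(1-\gamma/2)L$. Put $M'=(1-\gamma/2)M$ if $M\ge L^3$, and $M'=0$ otherwise. Here $b\sim\sqrt{\pi/2}\,M/n$, so when $M'>0$, inequality (3) gives
$$a_cx-cM'\sqrt p/n\le\sqrt{2L'(p/n)(v_c+ra_c^2)}\qquad(0<c<\infty).\tag{6}$$
When $M'=0$, applying (3) with $c=L$ gives (6) for $c=\infty$. We use the conventions $a_\infty=v_\infty=1$ and $\infty\cdot0=0$.

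Let $h(c)=\mathbb E(\xi-c)_+$. Gaussian integration by parts gives $a_c=\mathbb E\xi\psi_c(\xi)$, and hence $a_c-v_c=2c\,h(c)$. Let $c\in[0,\infty]$ be the smallest value for which
$$2n\delta_0h(c)\le M',\qquad\text{where }\ \delta_0=\frac{x}{\sqrt p\,(1+ra_c)}.$$
Equality holds if $c>0$, and $c=\infty$ exactly when $M'=0$. Set
$$q_\delta(t)=\varphi_0(t)e^{\delta\psi_c(t)}/Z_\delta,\qquad I=n\delta_0^2v_c/2,$$
where $Z_\delta$ normalizes. Property 4 holds, and $w=x/(1+ra_c)\ge1$.

For $c=\infty$ we have $q_\delta=\varphi_\delta$. Otherwise Taylor expansion gives, uniformly in $c$,
$$\mathrm{TV}(q_\delta,\varphi_\delta)=\tfrac\delta2\,\mathbb E|\xi-\psi_c(\xi)|+O(\delta^2)=\delta h(c)+O(\delta^2).$$
Thus $2n\,\mathrm{TV}\le M'+O(L)$, which proves property 1.

Next, $\log Z_\delta\le\delta^2v_c/2+O(\delta^4)$. By Jensen's inequality,
$$\Gamma_k(\delta)=Z_\delta^{-k}\,\mathbb E\exp\Big(-\delta\Big|\sum_{j\le k}\psi_c(\xi_j)\Big|\Big)\ge\exp\big(-k\delta^2v_c/2-O(k\delta^4)-\delta\sqrt k\big).$$
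This proves property 2.

Finally, $x-w=ra_cw$, so
$$\frac{(x-w)^2}{2x}+I=\frac{n\delta_0^2}{2}\,(v_c+ra_c^2).$$
This vanishes if $c=0$. If $c>0$, the left side of (6) equals
$$\delta_0\sqrt p\,\big(a_c+ra_c^2-2c\,h(c)\big)=\delta_0\sqrt p\,(v_c+ra_c^2).$$
So (6) says that $n\delta_0^2(v_c+ra_c^2)\le2L'$, which is property 3. ∎

### A.2 Step 2: Coupling the Projections

Let $k=\lfloor n/L^2\rfloor$. Call the indices in $[k]$ *targets*, and let $\mathcal J=[n]\setminus[k]$. Write $\Gamma(\delta)=\Gamma_{n-k}(\delta)$, which is at least $n^{-2}$ for large $n$.

Fix a target $i$ and $\delta\in(0,\delta_0]$. We construct a sub-probability measure $\pi_\delta$ on pairs of vectors $(t,s)$ indexed by $j\ne i$.

First draw $y$ from the product of two sub-probability densities: the integrand of $\Gamma_{k-1}$ on the coordinates $[k]\setminus\{i\}$, and the integrand of $\Gamma_{n-k}$ on $\mathcal J$. This density is even in $y$, and it is at most $\prod_jq_\delta(y_j)$.

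Let $Q$ be the Markov kernel of a maximal coupling from $q_\delta$ to $\varphi_\delta$. Independently draw $t_j\sim Q(y_j,\cdot)$ and $s_j\sim Q(-y_j,\cdot)$. Let $\pi_\delta$ be the law of $(t,s)$ restricted to the event
$$\#\{j:s_j\ne-t_j\}\le M.$$

The measure $\pi_\delta$ is invariant under exchanging $t$ and $s$. The restriction removes mass only if more than $M/2$ coordinates move in one of the two draws. By property 1 and Chernoff's bound, this mass is at most
$$2\,\mathbb P\big(\mathrm{Bin}(n,\mathrm{TV}(q_\delta,\varphi_\delta))>M/2\big)\le e^{-\Omega(L^3)}.$$

The first marginal of $\pi_\delta$ has a density $H_\delta$ with respect to $\varphi_\delta^{\otimes(n-1)}$. Let $\bar H_\delta$ be the corresponding density for the block $\mathcal J$ alone, without the restriction. With expectations under independent $N(\delta,1)$ coordinates,
$$0\le H_\delta(t)\le\bar H_\delta(t_{\mathcal J})\le1,\qquad \mathbb E\bar H_\delta=\Gamma(\delta),\qquad \mathbb EH_\delta=(1-o(1))\Gamma(\delta).\tag{7}$$

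### A.3 Step 3: Pairing Configurations

A configuration is $\omega=(\theta,z,\tilde X)$. Let $P$ be its law in Theorem 4.1. For a target $i$, put $u_i=\tilde X_i/\|\tilde X_i\|$ and $\delta_i=\langle\theta,u_i\rangle$.

Given $(\theta,z,\tilde X_i)$, decompose $\tilde X_j=\tilde X_j^\perp+t_ju_i$ for $j\ne i$. The $t_j$ are independent $N(\delta_i,1)$ variables, independent of the $\tilde X_j^\perp$.

Define a measure $\Pi_i$ on pairs $(\omega,\omega')$ as follows. Draw $\theta$, $z$, $\tilde X_i$ and the $\tilde X_j^\perp$ from $P$, restrict to $0<\delta_i\le\delta_0$, and draw $(t,s)$ from $\pi_{\delta_i}$. This determines $\omega$. Its partner $\omega'$ is given by
$$\theta'=\theta-2\delta_iu_i,\qquad z_i'=-z_i,\qquad\tilde X_i'=-\tilde X_i,\qquad z_j'=z_j,\qquad\tilde X_j'=\tilde X_j^\perp-s_ju_i\quad(j\ne i).$$

We check that $\Pi_i$ is symmetric. The map $(\theta,\tilde X_i)\mapsto(\theta',\tilde X_i')$ is an involution. It preserves the product of spherical and Lebesgue measure, and it preserves $\|\tilde X_i-\theta\|$. Hence it preserves the law of $(\theta,\tilde X_i)$. It also fixes $\delta_i$ and the component of $\theta$ orthogonal to $u_i$, and it sends $u_i$ to $-u_i$. The projections in $\omega'$ are therefore the $s_j$, and symmetry follows from that of $\pi_\delta$.

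The first marginal of $\Pi_i$ is $f_i\,dP$, where
$$f_i=\mathbf 1\{0<\delta_i\le\delta_0\}\,H_{\delta_i}\big((\langle\tilde X_j,u_i\rangle)_{j\ne i}\big).$$
Paired configurations have $X_i'=X_i$, and their labels differ exactly at $i$. They have $X_j'\ne X_j$ for at most $M$ indices.

### A.4 Step 4: Counting Partners

**Lemma A.2.** *Let $D=\sum_{i\le k}f_i$. Then $D/\mathbb ED\to1$ in mean square.*

*Proof.* Let $\rho=\mathbb E[\mathbf 1\{0<\delta_1\le\delta_0\}\Gamma(\delta_1)]$. By (7), $\mathbb Ef_i=(1-o(1))\rho$.

Write $\langle\theta,\tilde X_1\rangle=\Delta(\Delta+\xi)$. The component of $\tilde X_1$ orthogonal to $\theta$ is independent of $\xi$, and it has norm at least $\sqrt p$ with probability $\frac12-o(1)$. On that event, $0<\delta_1\le\delta_0$ whenever
$$-\Delta<\xi\le-\tau,\qquad\tau=(x-w)/\Delta\le\sqrt{2L}.$$
This interval has length $w/\Delta\ge(8L)^{-1/2}$. To see this, use $w\ge1$ if $x\le8L$, and $w\ge x/2$ otherwise. Thus the interval has probability at least $e^{-\tau^2/2-o(L)}$. Properties 2 and 3 now give $\rho\ge n^{-1+\gamma/2-o(1)}$, so $k\rho\to\infty$.

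It remains to prove $\mathbb Ef_if_l\le(1+o(1))\rho^2$ for distinct targets. The variables $\delta_i$ and $\delta_l$ are independent, so this is immediate when $\Gamma\equiv1$.

Otherwise we use the two-function form of Gaussian hypercontractivity (Nelson, 1973). If $(\zeta_j,\zeta_j')$ are independent pairs of standard Gaussians with correlation $\varrho$, then for $F,F'\ge0$,
$$\mathbb EF(\zeta)F'(\zeta')\le\|F\|_{1+|\varrho|}\,\|F'\|_{1+|\varrho|}.$$
Condition on $\theta,\tilde X_i,\tilde X_l$. Apply this inequality on $\mathcal J$ to $\bar H_{\delta_i}$ and $\bar H_{\delta_l}$, with $\varrho=\langle u_i,u_l\rangle$. These functions take values in $[0,1]$, so the conditional mean of their product is at most
$$\big(\Gamma(\delta_i)\Gamma(\delta_l)\big)^{1/(1+|\varrho|)}\le n^{4|\varrho|}\,\Gamma(\delta_i)\Gamma(\delta_l).$$

When $\delta_i,\delta_l\in(0,\delta_0]$, we have $|\varrho|\le\delta_0^2/x+|\langle e_i,e_l\rangle|$. Here $e_i,e_l$ are independent uniform unit vectors in $\theta^\perp$. Since $p\ge n$, we get $|\varrho|\le2n^{-1/4}$ outside an event of probability $e^{-\Omega(\sqrt n)}=o(\rho^2)$. This proves the claim.

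Consequently $\mathbb ED^2\le k\rho+(1+o(1))k^2\rho^2=(1+o(1))(\mathbb ED)^2$. ∎

### A.5 Putting All the Pieces Together

Let $\Pi=\sum_{i\le k}\Pi_i$. It is symmetric and has first marginal $D\,dP$.

For a pair with target $i$, call the two samples $X^+$ and $X^-$ according to the value of $z_i$. Extend the set of indices where they differ, by the smallest available indices other than $i$, to a set $\mathcal D$ of size exactly $M$. Form a list $Y$, in index order, containing:

- the common point $X_j$ for each $j\notin\mathcal D$;
- $X_j^+$ for the first $m_+$ indices of $\mathcal D$;
- $X_j^-$ for the last $m_+$ indices of $\mathcal D$.

Either sample can be turned into $Y$ by $m_-$ deletions and $m_+$ insertions. The list depends only on the unordered pair. When $m_+=m_-$, it replaces $m_+$ points in their positions.

Given $\omega$ with $D(\omega)>0$, the adversary draws $\omega'$ from the conditional law under $\Pi$ and outputs $Y$. If $D(\omega)=0$, it does nothing.

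The point $X_i$ and some other point $X_j$ survive in both configurations, and $z_iz_j\ne z_i'z_j'$. So no labeling of $Y$ succeeds for both. Let $\mathsf s(\omega)$ be the conditional success probability of an estimator. Symmetry of $\Pi$ gives $\mathbb E[D\mathsf s]\le\frac12\mathbb ED$. By Lemma A.2,
$$\mathbb E\mathsf s\le\tfrac12+\mathbb E\big|D/\mathbb ED-1\big|=\tfrac12+o(1).$$
This proves Theorem 4.1. ∎

## Appendix B. Proof of Theorem 2.1

Conjugating by $\operatorname{diag}(z)$, we may assume $z=\mathbf 1$, so that $X_i=\theta+g_i$. Put
$$x=\|\theta\|^2,\qquad\bar\delta=x/\sqrt p,\qquad\beta=B_cb\sqrt p,\qquad s^2=x+V_cp/n,\qquad t=\sqrt{(2+\gamma)L}\;s.$$
Since $x/(1+\gamma)\ge x_c$, equation (1) gives $x\ge(1+\gamma)\beta+\sqrt{2(1+\gamma)L}\,s$. It follows that
$$x-t\ge\beta+\gamma x/8,\qquad x\ge2L,\qquad\bar\delta\ge\max\{b,\sqrt{2L/n}\}.\tag{8}$$

Write $\langle\theta,X_i\rangle=x+\sqrt x\,\zeta_i$ with $\zeta_i\sim N(0,1)$. Put $\sigma_i=\|X_i\|/\sqrt p$ and $\delta_i=\langle\theta,X_i\rangle/\|X_i\|$. Given $X_i$, the off-diagonal entries of row $i$ are independent copies of $\chi_c(\sigma_i(\delta_i+\xi))$. With probability $1-o(1)$, all $\zeta_i\ge-\sqrt{2L}$, and then
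$$\langle\theta,X_i\rangle\ge\beta+\gamma x/8\qquad\text{for all }i.\tag{9}$$

### B.1 The Saturated Regime

Suppose $\bar\delta\ge L^{1/4}$, and take $\alpha=1$. With probability $1-o(1)$, (9) holds and all $\|X_i\|\lesssim\sqrt{x+p}$. Also $c\sqrt p=o(x)$ and $x/\sqrt{x+p}\ge L^{1/4}/\sqrt2$.

Given such an $X_i$, each off-diagonal entry of its row differs from $1$ with probability at most $1/L$. By Hoeffding's inequality, with probability $1-o(1)$ every row has at most $2n/L$ entries different from $1$.

Every row of $K-\mathbf 1\mathbf 1^\top$ then has $\ell_1$ norm at most $4n/L$. This gives both parts of (2).

### B.2 The Mean Function

For the rest of the proof, $\bar\delta<L^{1/4}$. Then $p\ge4L^{3/2}$ and $x/p\to0$. Gaussian concentration gives $\sigma_i=1+O(L^{-1/4})$ with probability $1-O(n^{-2})$.

Let $\mathsf m(\delta)=\mathbb E\chi_c(\delta+\xi)$, and take $\alpha=\mathsf m(\bar\delta)$. The function $\mathsf m$ is odd and is concave on $[0,\infty)$. Its derivative is $\mathbb P(|\delta+\xi|\le c)/c$, so
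$$\frac{a_c}{c}e^{-\delta^2/2}\le\mathsf m'(\delta)\le\frac{a_c}c,\qquad\frac{G(\delta)}{B_c}\le\mathsf m(\delta)\le\min\Big\{\frac{a_c\delta}c,\ G(\delta)\Big\}\quad(\delta\ge0).\tag{10}$$
In particular,
$$\alpha\gtrsim\min\{1,\bar\delta\}/(1+c)\gtrsim n^{-1/2}.\tag{11}$$

For $y>0$, the ratio $\chi_c(\sigma y)/\chi_c(y)$ lies between $1$ and $\sigma$. For $\delta\ge0$, the mean $\mathbb E\chi_c(\sigma(\delta+\xi))$ integrates $\chi_c(\sigma y)$ over $y>0$ against the nonnegative weight $\varphi_\delta-\varphi_{-\delta}$. Using oddness for $\delta<0$, we conclude that for $\sigma=1+o(1)$,
$$\mathbb E\chi_c(\sigma(\delta+\xi))=(1+o(1))\,\mathsf m(\delta)\qquad\text{uniformly in }\delta.\tag{12}$$

### B.3 The Spectral Bound

Let $\mathcal S$ be a uniformly random subset of $[n]$. The off-diagonal part of $K-\alpha\mathbf 1\mathbf 1^\top$ equals four times the average of its $\mathcal S\times\mathcal S^c$ block. It therefore suffices to bound the expected norm of this block for fixed $\mathcal S$.

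Condition on the points in $\mathcal S^c$, and let $\Xi$ be the matrix having them as rows. The rows of the block are independent. Each is a Lipschitz function of its own $g_i$, with constant $\|\Xi\|/(c\sqrt p)$.

By Gaussian concentration and a $\frac14$-net of the two unit spheres, the conditionally centered block has expected norm $O(\sqrt n\,\|\Xi\|/(c\sqrt p))$. Moreover, $\mathbb E\|\Xi\|\le\sqrt n+\sqrt p+\sqrt{nx}$.

The conditional mean of an entry of $K$ in column $j$ is
$$\mu_j=\mathbb E_\xi\,\chi_c\big(\bar\delta+\sqrt{x/p}\,\zeta_j+\sigma_j\xi\big).$$
Hence $|\mu_j-\alpha|\le(\sqrt{x/p}\,|\zeta_j|+|\sigma_j-1|)/c$. Also $\mathbb E(\sigma_j-1)^2\lesssim1/p+(x/p)^2$.

Adding the centered part, the mean part and the diagonal, and using (8), we get
$$\mathbb E\|K-\alpha\mathbf 1\mathbf 1^\top\|\lesssim\frac{n\bar\delta}{c}\Big(\frac1{\bar\delta\sqrt n}+\frac1{\sqrt x}+\frac1{\sqrt p}\Big)+\alpha\lesssim\frac{n\bar\delta}{c\sqrt L}+\alpha.$$
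By (11), this is $O(L^{-1/8}\alpha n)$. Markov's inequality gives the first part of (2).

### B.4 The Row-wise Bound

**Case 1: $\bar\delta\le n^{-1/4}$.** Consider the event that $|\zeta_i|\le2\sqrt L$ and $\sigma_i=1+O(L^{-1/4})$. It depends only on $X_i$ and has probability $1-O(n^{-2})$. On it, $|\delta_i|\le3\bar\delta$.

By (10) and (12), on this event
$$\frac{c\sqrt p}{na_c}\sum_jK_{ij}=x+\sqrt x\,\zeta_i+o(x)+N_i,$$
where, given $X_i$, the term $N_i$ is a sum of independent centered variables. Each of them is bounded by $2c\sqrt p/(na_c)$. Since $\|\psi_c(\delta_i+\xi)\|_2\le\sqrt{v_c}+|\delta_i|=(1+o(1))\sqrt{v_c}$, their total variance is at most $(1+o(1))V_cp/n$.

Take $\lambda=t/s^2$. The product of $\lambda$ and the bound on the summands is $O((1+c)\sqrt{L/n})=o(1)$. Bernstein's bound on the moment generating function gives
$$\mathbb E[e^{-\lambda N_i}\mid X_i]\le\exp\big((1+o(1))\lambda^2V_cp/(2n)\big).$$
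Integrating over $\zeta_i$ and applying Markov's inequality,
$$\mathbb P(\sqrt x\,\zeta_i+N_i\le-t)\le e^{-(1-o(1))t^2/(2s^2)}+O(n^{-2})=o(1/n).$$

By (8) and a union bound, with probability $1-o(1)$ every row satisfies
$$\sum_jK_{ij}\ge\frac{na_c}{c\sqrt p}\Big(\beta+\frac{\gamma x}9\Big)\ge M+\frac\gamma9\,\alpha n.$$
The last step uses $\sqrt{2/\pi}\,b\ge G(b)=M/n$ and $\alpha\le a_c\bar\delta/c$.

**Case 2: $n^{-1/4}<\bar\delta<L^{1/4}$.** By (9) and $b\le\bar\delta$, with probability $1-o(1)$ all $\delta_i\ge b+\gamma\bar\delta/9$. Hoeffding's inequality and (12) show that, with probability $1-o(1)$, all row sums are at least
$$(1-o(1))\,n\,\mathsf m(b+\gamma\bar\delta/9)-2\sqrt{nL}.$$
By (11), $\alpha n\gtrsim n^{3/4}L^{-1/8}$, so the last term is $o(\alpha n)$.

If $M\le n^{2/3}$, then $M=o(\alpha n)$. Concavity gives $\mathsf m(\gamma\bar\delta/9)\ge\gamma\alpha/9$, which proves the claim.

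If $M>n^{2/3}$, then $c=L^{-1/8}$ and $B_c\to1$. By (10) and $b\le1$, for an absolute constant $c_0>0$,
$$\mathsf m(b+\gamma\bar\delta/9)\ge(1-o(1))\big(M/n+c_0\gamma\min\{1,\bar\delta\}\big).$$
Both $M/n$ and $\alpha$ are at most $G(\bar\delta)\le\min\{1,\bar\delta\}$. The claim follows again. ∎

## Appendix C. Proof of the Upper Bound for CGV

### C.1 Proof of Proposition 3.2

Let $\mathcal C$ and $\mathcal O$ be the retained and added indices. Put $W=K-\alpha zz^\top$ and $\kappa=L^{-1/10}$. From (2), we have $\|K\|\le2\alpha n$. Averaging the row-wise bound gives $\alpha\ge M/(2n)$.

We first show that each initialization makes $o(n)$ errors on $\mathcal C$, up to a global sign.

**Step 1: Initialization (a).** Here $M=o(n)$. Let $(\lambda,v)$ be the eigenpair used in one deletion, and split $v=v_{\mathcal C}+v_{\mathcal O}$. Then
$$\lambda=v_{\mathcal C}^\top A_Tv_{\mathcal C}+2\lambda\|v_{\mathcal O}\|^2-v_{\mathcal O}^\top A_Tv_{\mathcal O},$$
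so $|\lambda|\le\|K\|+3|\lambda|\,\|v_{\mathcal O}\|^2$. Whenever $\|A_T\|>3\|K\|$, the deleted index therefore lies in $\mathcal O$ with probability at least $2/9$.

Deletions never increase the norm, and at most $M$ of them can hit $\mathcal O$. With $R=9M+\lceil\sqrt n\rceil$, the final norm exceeds $3\|K\|$ with probability at most
$$\mathbb P(\mathrm{Bin}(R,2/9)\le M)\le e^{-R/36}.$$
Assume it does not.

Put $\mathcal C'=\mathcal C\cap T$, which has size $n-o(n)$. Padding with zeros, write
$$A_T=\alpha z_{\mathcal C'}z_{\mathcal C'}^\top+W_{\mathcal C'}+E.$$
The matrix $E$ vanishes on $\mathcal C'\times\mathcal C'$ and has norm at most $8\alpha n$.

Any feasible $Z$ equals $UU^\top$, where $U$ has unit rows. Let $U_{\mathcal O}$ keep only the rows in $\mathcal O$. Then
$$|\langle E,Z\rangle|=\big|2\operatorname{tr}(U_{\mathcal O}^\top EU)-\operatorname{tr}(U_{\mathcal O}^\top EU_{\mathcal O})\big|\le3\|E\|\sqrt{2Mn}=o(\alpha n^2).$$
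Also $|\langle W_{\mathcal C'},Z\rangle|\le\kappa\alpha n^2$.

Compare the computed $Z$ with a rank-one feasible matrix that extends $z_{\mathcal C'}z_{\mathcal C'}^\top$. This gives $z_{\mathcal C'}^\top Zz_{\mathcal C'}\ge(1-o(1))n^2$. Since $\operatorname{tr}Z=n+o(n)$, the top eigenvalue carries all but $o(n)$ of the trace. Its unit eigenvector is then within $o(1)$ of $\pm z_{\mathcal C'}/\sqrt{|\mathcal C'|}$. Taking signs makes $o(n)$ errors.

**Step 2: Initialization (b).** Here $\alpha\ge\frac12(\log L)^{-1/3}$. Since $\sum_js_j^2\le4n^2$, comparison with the harmonic series shows that the chosen $k$ satisfies $(k+1)s_{k+1}^2=O(n^2/\log L)$.

Let $\hat A$ be the rank-$k$ approximation. On $\mathcal C\times\mathcal C$, the matrix $\hat A-\alpha zz^\top$ has rank at most $k+1$ and norm at most $s_{k+1}+\kappa\alpha n$. Its squared Frobenius norm is therefore
$$O(n^2/\log L)+O(L^{-1/10}\alpha^2n^2)=o(\alpha^2n^2).$$
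Each wrong sign contributes at least $\alpha^2$. So $S$ agrees with $zz^\top$ on all but $o(n^2)$ entries of $\mathcal C\times\mathcal C$. All but $o(n)$ rows indexed by $\mathcal C$ thus have $o(n)$ errors in the columns $\mathcal C$. Call these rows good.

We have $|\mathcal O|\le|\mathcal C|/5$. Hence every sign vector $y$ satisfies
$$\big|y^\top Sy-\langle y_{\mathcal C},z_{\mathcal C}\rangle^2\big|\le\tfrac{11}{25}|\mathcal C|^2+o(n^2).$$
Comparing the selected row $y$ with a good row gives $\langle y_{\mathcal C},z_{\mathcal C}\rangle^2\ge\frac3{25}|\mathcal C|^2-o(n^2)$. In particular, $|\langle y_{\mathcal C},z_{\mathcal C}\rangle|\ge|\mathcal C|/3$.

For every good row $i$, the entry $(Sy)_i$ differs from $z_i\langle y_{\mathcal C},z_{\mathcal C}\rangle$ by at most $|\mathcal C|/5+o(n)$. So $\operatorname{sign}(Sy)$ is correct on all good rows, up to one global sign.

**Step 3: Iterative error decay.** Replace $z$ by $-z$ if necessary. Let $\mathcal E\subseteq\mathcal C$ be the current error set, and suppose $d=|\mathcal E|\le\eta n/4$. For $i\in\mathcal C$, the deletions and insertions change the vote by at most $M$ in total. Therefore
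$$z_i(A\hat z)_i\ge z_i(Kz)_i-M-2z_i(Kz_{\mathcal E})_i\ge\eta\alpha n-2\alpha d-2|(Wz_{\mathcal E})_i|.$$
An error at $i$ in the next round requires $|(Wz_{\mathcal E})_i|\ge\eta\alpha n/4$. The number of such indices is at most
$$\frac{16\|W\|^2d}{(\eta\alpha n)^2}\le\frac{16\kappa^2d}{\eta^2}\le\frac d3.$$
After $\lceil L\rceil$ rounds, no error remains. ∎

### C.2 Proof of Theorem 3.1

We check that the best admissible $c$ has $x_c=(1+o(1))\Delta_*^2$. By (1), multiplying $B_c$ and $V_c$ by $\lambda\ge1$ multiplies $x_c$ by at most $\lambda$.

Suppose $M\le n^{2/3}$. Replace any $c$ outside $[L^{-1/8},L^{1/8}]$ by the nearest endpoint. By the limits and monotonicity recorded in Section 1.1, this increases each of $B_c$ and $V_c$ by at most a factor $1+o(1)$.

Suppose instead $M>n^{2/3}$. Then $\sqrt{Lp/n}=o(b\sqrt p)$, and $B_c\to1$ for $c=L^{-1/8}$. For this $c$, the number $x_c$ is asymptotic to the positive solution of $x=b\sqrt p+\sqrt{2Lx}$. That solution is at most $\Delta_*^2$.

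Now apply Theorem 2.1 with $\gamma/2$, followed by Proposition 3.2. The event (2) depends only on the unedited sample, so the conclusion holds against every adversary. ∎

## Appendix D. Proof of Corollary 4.2

Fix $n$ and $\vartheta$, set $\|\theta\|^2=\vartheta\sqrt p$, and let $p\to\infty$. Split $\langle X_i,X_j\rangle/\sqrt p$ into its components along and orthogonal to $\theta$.

The first component tends to $\vartheta z_iz_j$ in probability. The second is independent of the first and is a normalized off-diagonal Wishart entry. For fixed $n$, these entries converge jointly in total variation to independent standard Gaussians (Bubeck et al., 2016). We may therefore choose $p=p_n$ so large that the off-diagonal matrix $\langle X_i,X_j\rangle/\sqrt p$ is within $1/n$ of the synchronization data in total variation.

For each $c$, as $p\to\infty$,
$$x_c/\sqrt p\ \downarrow\ B_cb+\sqrt{2V_cL/n}.$$

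For the upper bound, choose an admissible $c$ minimizing this limit, and apply $\chi_c$ to the observed entries. As in Section C.2, the minimum is $(1+o(1))\vartheta_*$. Theorem 2.1, with $p_n$ large, gives (2) for the clipped uncorrupted matrix. Proposition 3.2 allows arbitrary entries in the corrupted rows and columns, so it finishes the proof.

For the lower bound, note that $\Delta_*^2\ge\vartheta_*\sqrt p$, so Theorem 4.1 applies with $m_+=m_-=m$. Its attack changes at most $m$ rows and columns of the Gram matrix. A synchronization adversary can imitate it by drawing $(\theta,X)$ from its conditional law given $z$ and that matrix. The failure probability changes by at most $1/n$. ∎
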